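# Range mode in linear space and $\sqrt n/2^{\Omega((\log n)^{1/3})}$ query time

Claude

*Autonomous unpublished manuscript*

## 1. Previous and new results

A range mode query on a list $a_1,\dots,a_n$ asks for a most frequent value among $a_i,\dots,a_j$. We use the word RAM with $\Theta(\log n)$-bit words. Space is counted in words, query times are deterministic and worst case, and logarithms are binary.

**Previous results.**

- Krizanc, Morin and Smid [KMS] obtained space $O(n^{2-2\varepsilon})$ and query time $O(n^\varepsilon\log n)$ for $0<\varepsilon\le 1/2$.
- Petersen [P] removed the logarithmic factor for $\varepsilon<1/2$.
- Chan, Durocher, Larsen, Morrison and Wilkinson [CDLMW] obtained query time $O(n^\varepsilon/\sqrt{\log n})$ in the same space. In linear space this is $O(\sqrt{n/\log n})$.

To my knowledge the last tradeoff is the best known. In 2026, Rața [R] lists its linear-space bound as the record and matches it on trees. Fast matrix multiplication has improved the total time for a batch of queries (see [VX]), which is a different measure.

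**New results.** We improve this tradeoff by more than any power of $\log n$ for every $\varepsilon$, including linear space.

**Theorem 1.** There is an absolute constant $c_0>0$ such that, for every fixed $0<\varepsilon\le1/2$, range mode queries on lists can be answered with
$$\text{space } O(n^{2-2\varepsilon})\qquad\text{and query time } O\!\left(n^{\varepsilon}\big/2^{c_0(\varepsilon\log n)^{1/3}}\right).$$
In particular, space $O(n)$ suffices for query time $\sqrt n/2^{\Omega((\log n)^{1/3})}$. Preprocessing takes deterministic polynomial time.

For small $\varepsilon$ the improvement is polynomial, and the coefficient 2 of $\varepsilon$ can be replaced by any constant.

**Theorem 2.** For every integer $R\ge1$ there is $\varepsilon_R>0$ such that, for every fixed $0<\varepsilon\le\varepsilon_R$, range mode queries on lists can be answered with space $O(n^{2-R\varepsilon})$ and query time $O(n^\varepsilon)$.

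Both theorems go through max-plus products. An *$N\times u$ instance* is a pair of matrices $a,b:[N]\times[u]\to\mathbb Z$ with $O(\log N)$-bit entries such that, for each $(x,y)$, the $u$ *scores* $a(x,c)+b(y,c)$ are distinct. We call $c\in[u]$ a *colour*. The *witness* $w(x,y)$ is the colour of largest score. A *witness structure* takes $(x,y)$ and, without access to $a$ or $b$, outputs a list of colours containing $w(x,y)$.

The main technical result is the following.

**Theorem 3.** There is an absolute constant $C_0\ge1$ with the following property. Let $d\ge0$ be an integer, $N\ge2$, and $2^{C_0d^3}\le u\le N$. Then every $N\times u$ instance has a witness structure with space $O(N^2/2^d)$ and query time $O((u/2^d)\log N)$, constructible in deterministic polynomial time.

**Sources of the ideas.** Section 4 adapts the spreadness method of Kelley and Meka [KM], in the graph form of Kelley, Lovett and Meka [KLM]. That method was applied to Boolean matrix multiplication in [AFKLM, CLW]. Those decompositions concern Boolean inputs and can be much larger than the input. We instead apply the method to the set of witnesses and handle arbitrary weights by a new rank argument (Section 5).

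Theorem 2 is an application of the thin matrix product construction of Alman and Vassilevska Williams [AV].

## 2. From range mode to witnesses

The following reduction combines ideas from [KMS, CDLMW, VX].

**Lemma 4.** Let $1\le t,u\le n$ and $N\ge\lfloor n/t\rfloor+1$ be integers. Suppose the $N\times u$ instances have witness structures with space $S$ and query time $q$. Then range mode can be solved with space $O(n+Nn/u+S)$ and query time $O((t+q)\log n)$.

*Proof.* Store the sorted positions of each value. This gives its frequency in any range in $O(\log n)$ time, so it suffices to list $O(t+q)$ candidates that include a mode.

A query range consists of a *core* $(xt,yt]$, possibly empty, and fewer than $2t$ other positions. List the values at the other positions. If none of them is a mode of the range, then every mode of the core is one. It remains to list a mode of the core.

Call a value *light* if it occurs at most $n/u$ times in the whole list. For fixed $x$, the largest frequency of a light value in $(xt,yt]$ is nondecreasing in $y$ and at most $n/u$. Store each $y$ at which it increases, together with a value attaining it. This takes $O(Nn/u)$ space, and binary search finds a most frequent light value of the core.

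Fewer than $u$ values are not light. Number them in $[u]$, padding with dummy values. Let $P(x,c)$ count the occurrences of $c$ in positions at most $xt$, for $0\le x<N$. Put
$$a(x,c)=-uP(x,c),\qquad b(y,c)=uP(y,c)+c.$$
The scores are distinct, and $w(x,y)$ is most frequent in the core among these $u$ values. (In both applications $N\ge\sqrt n/2$, so the entries have $O(\log N)$ bits.) ∎

*Proof of Theorem 1 from Theorem 3.* Assume $n$ is large and put
$$\tau=n^\varepsilon,\quad d=\lfloor(\log\tau/C_0)^{1/3}\rfloor,\quad K=2^d,\quad t=\lceil\tau/\sqrt K\rceil,\quad u=tK,$$
and $N=\max(u,\lfloor n/t\rfloor+1)$. Then $u\ge\tau\ge2^{C_0d^3}$ and $u=\Theta(\tau\sqrt K)$. Since $\tau\le\sqrt n$, we have $N=O(n\sqrt K/\tau)$.

Each of $n$, $Nn/u$ and $N^2/K$ is therefore $O(n^2/\tau^2)$. The query time is $O(t\log^2n)=O(\tau2^{-d/2}\log^2n)$. Taking $c_0<\frac12C_0^{-1/3}$ absorbs the logarithms. ∎

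## 3. The witness structure

Let $\gamma$ be the reciprocal of a sufficiently large absolute integer, and put $\delta=\gamma^3$ and $\xi=\gamma^9$. Define
$$K=2^d,\qquad k=4d,\qquad p=k/\xi,\qquad \eta=\frac1{2p},$$
$$M=K^{3+3/\eta},\qquad \eta'=\frac{\xi}{\log M},\qquad L=K^{3/\eta'}M^{2p}.$$
We may assume $K\ge1/\xi$, since otherwise a table of all witnesses proves Theorem 3. We have $\log L=O(d^3/\xi^2)$, so we can choose $C_0$ to ensure $u\ge L^{10}$.

Call $H\subseteq[N]^2$ *testable* if
$$H=\{(x,y)\in X\times Y:\ |S_x\cap S'_y|\le1\}$$
for some $X,Y\subseteq[N]$ and sets $S_x,S'_y\subseteq[u]$ of size at most $L\log N$. Such a set can be stored in $O(NL\log N)$ words, and membership can be tested in $O(L\log N)$ time. Rectangles are testable, as is the intersection of a testable set with a rectangle.

**Proposition 5.** Let $\mathcal T$ be a set of at least $N^2/K$ triples $(x,y,c)$ with $c=w(x,y)$. Suppose each pair $(x,c)$ and each pair $(y,c)$ occurs in at most $KN/u$ of them. Then one can find in polynomial time a testable $H$ and a set $C\subseteq[u]$ such that $m=|\mathcal T\cap(H\times C)|$ satisfies
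$$m\ge N^2/L^7\qquad\text{and}\qquad |H|\,|C|\le mu/K^2.$$

We read $(H,C)$ as the rule "if $(x,y)\in H$, output all of $C$".

*Proof of Theorem 3 from Proposition 5.* For each $x$, store the list of colours that equal $w(x,y)$ for more than $KN/u$ values of $y$. Do the same for each $y$. Each list has at most $u/K$ colours. Let $\mathcal T$ consist of the triples $(x,y,w(x,y))$ whose witness is on neither the list of $x$ nor the list of $y$.

While $|\mathcal T|\ge N^2/K$, apply Proposition 5, store the rule, and delete the $m$ triples it covers. This produces at most $L^7$ rules, with $\sum|H||C|\le N^2u/K^2$.

The *load* of $(x,y)$ is the sum of $|C|$ over the rules with $(x,y)\in H$. At most $N^2/K$ pairs have load above $u/K$. Store the witnesses of these pairs, and of the pairs left in $\mathcal T$, in a sorted table.

A query first searches the table. If the pair is absent, it outputs the lists of $x$ and $y$ and applies every rule. The output contains the witness, and the time is $O(L^8\log N+u/K)=O((u/K)\log N)$. The space is $O(N^2/K+NL^8\log N)=O(N^2/K)$, because $KL^8\le L^9\le N^{0.9}$. ∎

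Sections 4 and 5 prove Proposition 5. There, all constants hidden by $O(\cdot)$ in inequalities are independent of $\gamma$ and $d$.

## 4. A box in which the witnesses are spread out

A box $X\times Y\times C\subseteq[N]^2\times[u]$ is *admissible* if $|X|,|Y|\ge N/L^2$ and $|C|\ge u/L^2$. For such a box let $\mathcal T_0=\mathcal T\cap(X\times Y\times C)$ and
$$\rho=\frac{u|\mathcal T_0|}{|X||Y||C|},\qquad \Phi=\rho\left(\frac{|X||Y|}{N^2}\right)^{\eta}\left(\frac{|C|}{u}\right)^{\eta'}.$$
Fix an admissible box maximizing $\Phi$. (The end of Section 5 replaces this by a local search.) Comparison with the full box gives $\rho\ge\Phi\ge1/K$, so $|\mathcal T_0|\ge N^2/(KL^6)$.

If $\rho\ge K^2$, then $H=X\times Y$ and $C$ satisfy Proposition 5. So assume $\rho<K^2$. Then $\Phi\ge1/K$ forces
$$|X|,|Y|\ge NK^{-3/\eta}\ge N/L,\qquad |C|\ge uK^{-3/\eta'}\ge u/L.\tag{1}$$

It suffices to prove the following claim.

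> **(∗)** Some testable $H\subseteq X\times Y$ has $|H|\le2^{-k}|X||Y|$ and $|\mathcal T_0\cap(H\times C)|\ge\delta^2|\mathcal T_0|$.

Indeed, (∗) gives $m\ge\delta^2|\mathcal T_0|\ge N^2/L^7$ and
$$|H||C|\le K^{-4}u|\mathcal T_0|/\rho\le K^{-3}\delta^{-2}mu\le mu/K^2.$$

**Notation.** Averages $\mathbb E$, norms and densities refer to the uniform measures on $X$, $Y$ and $C$. For functions on $C$, write $\langle f,g\rangle=\mathbb E_cf(c)g(c)$. Let $T(x,y,c)$ be the indicator of $\mathcal T_0$, scaled to have mean 1. Put
$$\deg(x)=\mathbb E_{y,c}T,\qquad A_x(c)=\frac{\mathbb E_yT(x,y,c)}{\deg(x)},$$
and define $\deg(y)$ and $B_y(c)$ symmetrically. Each $A_x$ and each $B_y$ has mean 1.

**Lemma 6.**

(a) All degrees are at least $1-\eta$, and $A_x,B_y\le M$.

(b) Let $f,g,h$ be nonnegative functions on $X,Y,C$, bounded by $F_1,F_2,F_3$ respectively. Then
$$\mathbb E[Tfgh]\le (F_1F_2)^{\eta}F_3^{\eta'}\Big(\mathbb Ef+\tfrac{F_1}L\Big)^{1-\eta}\Big(\mathbb Eg+\tfrac{F_2}L\Big)^{1-\eta}\Big(\mathbb Eh+\tfrac{F_3}L\Big)^{1-\eta'}.$$

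(c) In particular, if $f,g\le2^k$ and $h\le M^2$, then
$$\mathbb E[Tfgh]\le(1+O(\xi))(\mathbb Ef+\xi)(\mathbb Eg+\xi)(\mathbb Eh+\xi).$$

*Proof.* (a) By (1), deleting one $x$ leaves an admissible box. Maximality of $\Phi$ gives
$$1-\frac{\deg(x)}{|X|}\le\Big(1-\frac1{|X|}\Big)^{1-\eta}\le1-\frac{1-\eta}{|X|}.$$
The hypothesis on $\mathcal T$ and (1) give $\mathbb E_yT\le KN/(\rho|Y|)\le K^{2+3/\eta}$, so $A_x\le M$. The argument for $y$ is the same.

(b) First let $f,g,h$ be indicators of nonempty sets, with $F_i=1$. Enlarge each set, if necessary, to density at least $1/L$. This adds at most $1/L$ to its density. By (1) the resulting box is admissible, and maximality of $\Phi$ gives the inequality. For empty sets it is trivial.

In general, write $f/F_1=\int_0^1\mathbf 1[f>sF_1]\,ds$, and likewise for $g$ and $h$. Integrate the inequality for sets, using concavity of $z^{1-\eta}$ and $z^{1-\eta'}$.

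(c) We have $2^k/L\le\xi$ and $M^2/L\le\xi$. Also $(2^k/\xi)^\eta\le2^{\xi}$ and $(M^2/\xi)^{\eta'}\le2^{3\xi}$. Substitute these into (b). ∎

**Lemma 7 (mixing).** The following statements hold, also with the roles of $(X,A)$ and $(Y,B)$ exchanged.

(a) If $0\le Q_y\le B_y$ for all $y$, and $W:X\times Y\to[0,2^k]$ has mean at most 1, then
$$\mathbb E_{x,y}\,W(x,y)\,\big|\langle A_x,Q_y\rangle-\mathbb EQ_y\big|\le\delta.$$

(b) If $v:X\to[0,2^{k+1}]$ has mean at most 2, then $\|\mathbb E_xv(x)(A_x-1)\|_2\le\delta$.

*Proof.* Let $Z(x,x')=\langle A_x-1,A_{x'}-1\rangle$. We first show that $\|Z\|_k=O(\xi)$.

Fix $x'$ and put $J(x)=\langle A_x,A_{x'}\rangle=1+Z(x,x')$, so that $0\le J\le M$. Let $\theta(\lambda)$ be the density of $\{J\ge\lambda\}$. Apply Lemma 6(a,b) with $f=\mathbf 1[J\ge\lambda]$, $g=1$ and $h=A_{x'}$. Since $M^{\eta'}=2^\xi$, we get
$$\lambda\theta(\lambda)\le(1+O(\xi))\,(\theta(\lambda)+1/L)^{1-\eta}.$$
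Hence $\theta(\lambda)\le\max\{L^{-1/2},(\kappa/\lambda)^{2p}\}$ for some $1\le\kappa\le1+O(\xi)$ independent of $x'$. It follows that
$$\mathbb EJ^p=\int_0^Mp\lambda^{p-1}\theta(\lambda)\,d\lambda\le2\kappa^p+M^pL^{-1/2}\le3\kappa^p.$$

Every moment of $Z$ is nonnegative, because
$$\mathbb EZ^j=\mathbb E_{c_1,\dots,c_j}\Big(\mathbb E_x\prod_{i}(A_x(c_i)-1)\Big)^2.$$
Therefore
$$(p/k)^k\,\mathbb EZ^k\le\binom pk\mathbb EZ^k\le\mathbb E(1+Z)^p\le3\kappa^p.$$
As $k$ is even, $\|Z\|_k\le3\xi\kappa^{1/\xi}=O(\xi)$. The same bound holds for $B$.

(a) Expand the $k$th power and apply Cauchy–Schwarz over $(c_1,\dots,c_k)$:
$$\mathbb E_{x,y}\langle A_x-1,Q_y\rangle^k\le(\mathbb EZ^k)^{1/2}\big(\mathbb E_{y,y'}\langle Q_y,Q_{y'}\rangle^k\big)^{1/2}.$$
Here $0\le\langle Q_y,Q_{y'}\rangle\le\langle B_y,B_{y'}\rangle$, and the last function has $k$-norm $1+O(\xi)$. So $F(x,y)=\langle A_x-1,Q_y\rangle$ has $\|F\|_k=O(\sqrt\xi)$. By Hölder's inequality,
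$$\mathbb E\,W|F|\le(\mathbb EW)^{1-1/k}(\mathbb E\,WF^k)^{1/k}\le2\|F\|_k\le\delta.$$

(b) The squared norm equals $\mathbb E\,v(x)v(x')Z(x,x')$. The same use of Hölder's inequality bounds this by $O(\|Z\|_k)=O(\xi)\le\delta^2$. ∎

## 5. Proof of (∗)

Draw $(x,y,c)$ uniformly from $\mathcal T_0$, and write $\Pr$ and $\operatorname{Ex}$ for this experiment. Suppose (∗) is false, so that
$$\Pr[(x,y)\in H]<\delta^2\quad\text{for every testable }H\subseteq X\times Y\text{ of density at most }2^{-k}.\tag{2}$$

The plan is as follows. We show that a witness in the upper half of row $x$ of $a$ almost always lies in the lower half of row $y$ of $b$, and conversely. We then show that this event can be detected by averages of product functions. By Lemma 6, such an event has probability at most about $1/2$, a contradiction.

### Step 0. Ranks and tests

Choose reals $r_x,r'_c$ minimizing $\mathbb E_{x,c}A_x(c)\,|a(x,c)-r_x-r'_c|$. Replace $a(x,c)$ by $a(x,c)-r_x-r'_c$ and $b(y,c)$ by $b(y,c)+r'_c$. This does not change the order of the scores of any pair.

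At the minimum, zero is a subgradient. So there are numbers $s(x,c)\in[-1,1]$, equal to the sign of $a(x,c)$ whenever $a(x,c)\ne0$, such that $A_x(c)s(x,c)$ has zero sum along every row and every column.

For each $x$, choose a step function $\pi_x:(0,1]\to C$ with these properties:

- $a(x,\pi_x(z))$ is nondecreasing in $z$;
- colour $c$ occupies length $A_x(c)(1-s(x,c))/(2|C|)$ in $(0,\frac12]$;
- colour $c$ occupies length $A_x(c)(1+s(x,c))/(2|C|)$ in $(\frac12,1]$.

This is possible because the lengths in each half sum to $\frac12$, the left half receives only colours with $a\le0$, and the right half only colours with $a\ge0$.

For each $y$, choose a step function $\pi'_y$ such that $b(y,\pi'_y(z))$ is nondecreasing and colour $c$ occupies length $B_y(c)/|C|$.

For $\ell\in[0,1]$ define
$$A_x^{>\ell}(c)=|C|\cdot\text{length}\{z>\ell:\pi_x(z)=c\},\qquad A_x^{\le\ell}=A_x-A_x^{>\ell}.$$
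These functions have means $1-\ell$ and $\ell$. Write $A^+_x=A_x^{>1/2}$ and $A^-_x=A_x^{\le1/2}$, and use the same notation for $B$. The zero column sums give
$$\mathbb E_xA_x^+=\mathbb E_xA_x^-=\tfrac12\mathbb E_xA_x.\tag{3}$$

Extend the experiment by drawing *ranks* $\alpha$ uniformly from $\pi_x^{-1}(c)$ and $\beta$ uniformly from $(\pi'_y)^{-1}(c)$. Given $x$, the rank $\alpha$ is uniform on $(0,1]$. Given $y$, so is $\beta$.

For all $\ell,\ell'\in[0,1]$ there is a testable set $H_{\ell,\ell'}\subseteq X\times Y$ such that:

- **(T1)** if $\alpha\le\ell$ and $\beta\le\ell'$, then $(x,y)\in H_{\ell,\ell'}$;
- **(T2)** every $(x,y)\in H_{\ell,\ell'}$ has $\langle A_x^{>\ell},B_y^{>\ell'}\rangle<\delta$.

To construct it, consider the pairs whose inner product in (T2) is at least $\delta$. For each such pair, the two supports share at least $\delta|C|/M^2\ge2$ colours. Split these shared colours into two nearly equal parts. The greedy algorithm finds a set $\Gamma\subseteq C$ of size $O(M^2\delta^{-1}\log N)\le L\log N$ that meets all the parts. Take
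$$S_x=\Gamma\cap\operatorname{supp}A_x^{>\ell},\qquad S'_y=\Gamma\cap\operatorname{supp}B_y^{>\ell'}.$$
Then (T2) holds. For (T1), any $c'$ in both supports satisfies $a(x,c')\ge a(x,c)$ and $b(y,c')\ge b(y,c)$. Since $c$ is the unique maximizer, $c'=c$.

### Step 1. The ranks are almost complementary

Let $\ell+\ell'=1-3\delta$. We claim that $H_{\ell,\ell'}$ has density below $2^{-k}$. Otherwise let $W$ be its indicator scaled to mean 1. We have
$$\langle A_x^{>\ell},B_y^{>\ell'}\rangle\ge\langle A_x,B_y^{>\ell'}\rangle-\langle A_x^{\le\ell},B_y\rangle.$$
By Lemma 7(a), the $W$-weighted average of the right side is at least $(1-\ell'-\delta)-(\ell+\delta)=\delta$. This contradicts (T2).

If $\alpha+\beta\le1-4\delta$, round $\alpha$ up to a multiple $\ell$ of $\delta$. Then (T1) puts $(x,y)$ in $H_{\ell,\,1-3\delta-\ell}$. There are at most $1/\delta$ choices of $\ell$, so (2) gives $\Pr[\alpha+\beta\le1-4\delta]\le\delta$.

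Thus $\operatorname{Ex}(1-\alpha-\beta)_+\le5\delta$. Since $\operatorname{Ex}(\alpha+\beta)=1$, we get $\operatorname{Ex}|\alpha+\beta-1|\le10\delta$, and hence
$$\Pr\big[|\alpha+\beta-1|>\gamma\big]\le10\gamma^2.\tag{4}$$

### Step 2. Predicting the half that contains a rank

Let $\ell=\frac12+\gamma$ and $H=H_{\ell,\ell}$. Call $x$ *bad* if $\{y:(x,y)\in H\}$ has density below $2^{-k}$, and *good* otherwise.

The part of $H$ in bad rows is testable and has density at most $2^{-k}$. By (T1), it contains $(x,y)$ whenever $x$ is bad, $\frac12<\alpha\le\ell$, and $\alpha+\beta\le1+\gamma$. So (2) and (4) give
$$\gamma\Pr[x\text{ is bad}]-10\gamma^2\le\delta^2.$$
By Lemma 6(a), the bad rows have density $O(\gamma)$.

Put $W(x,y')=\mathbf 1_H(x,y')/\mathbb E_y\mathbf 1_H(x,y)$ for good $x$, and $W(x,y')=0$ for bad $x$. Then $W\le2^k$ and $1-O(\gamma)\le\mathbb EW\le1$. Define functions on $C$ by
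$$f_x^\pm=\mathbb E_{y'}W(x,y')B_{y'}^\mp,\qquad f_x=f_x^++f_x^-.$$

We have
$$\langle A_x^+,B_{y'}^+\rangle\le\langle A_x^{>\ell},B_{y'}^{>\ell}\rangle+\langle A_x^+-A_x^{>\ell},B_{y'}\rangle+\langle A_x,B_{y'}^+-B_{y'}^{>\ell}\rangle.$$
By (T2) and Lemma 7(a), $\mathbb E\,W\langle A_x^+,B_{y'}^+\rangle\le\delta+2(\gamma+\delta)=O(\gamma)$.

Lemma 7(a) also shows that $\mathbb E\,W\langle A_x^+,B_{y'}\rangle$ and $\mathbb E\,W\langle A_x,B_{y'}^+\rangle$ are both at least $\frac12-O(\gamma)$. Subtracting gives, for both signs,
$$\mathbb E_x\langle A_x^\pm,f_x^\pm\rangle\ge\tfrac12-O(\gamma).$$

Next apply Lemma 7(a) to $P_x=A_x\mathbf 1[f_x>1]$, which vanishes for bad $x$:
$$\mathbb E_x\langle A_x,(f_x-1)_+\rangle=\mathbb E\,W\big(\langle P_x,B_{y'}\rangle-\mathbb EP_x\big)\le\delta.$$
Since $(1-f_x^\pm)_+\le1-f_x^\pm+(f_x-1)_+$, the last two displays yield
$$\mathbb E_x\langle A_x^\pm,(1-f_x^\pm)_+\rangle=O(\gamma).\tag{5}$$

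Exchanging the roles of $x$ and $y$ gives a weight $W'(x',y)$ with the same bounds as $W$, and functions $g_y^\pm=\mathbb E_{x'}W'(x',y)A_{x'}^\mp$ with
$$\mathbb E_y\langle B_y^\pm,(1-g_y^\pm)_+\rangle=O(\gamma).\tag{6}$$

### Step 3. A lower bound

Define
$$\Theta=\operatorname{Ex}\big[f_x^+(c)g_y^-(c)+f_x^-(c)g_y^+(c)\big].$$
Let $\sigma$ and $\sigma'$ be the signs of $\alpha-\frac12$ and $\beta-\frac12$.

Given $x$, the expectation of $(1-f_x^\sigma(c))_+$ is $\sum_\pm\langle A_x^\pm,(1-f_x^\pm)_+\rangle$, which lies in $[0,1]$. By Lemma 6(a), the law of $x$ is within total variation distance $\eta$ of uniform. So (5) gives $\operatorname{Ex}(1-f_x^\sigma(c))_+=O(\gamma)$. Likewise (6) gives $\operatorname{Ex}(1-g_y^{\sigma'}(c))_+=O(\gamma)$.

If $\sigma=\sigma'$, then $|\alpha-\frac12|\le|\alpha+\beta-1|$. By (4), this has probability at most $2\gamma+10\gamma^2$. Finally, $fg\ge1-(1-f)_+-(1-g)_+$ for all reals $f,g\ge0$. Hence
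$$\Theta\ge1-O(\gamma).\tag{7}$$

### Step 4. An upper bound

Put $v(y')=\mathbb E_xW(x,y')+\xi$ and $v'(x')=\mathbb E_yW'(x',y)+\xi$. Define
$$\varphi^\pm=\mathbb E_{y'}v(y')B_{y'}^\mp,\qquad \psi^\pm=\mathbb E_{x'}v'(x')A_{x'}^\mp,$$
and let $\varphi=\varphi^++\varphi^-$ and $\psi=\psi^++\psi^-$. Each of $\varphi^\pm,\psi^\pm$ has mean within $O(\gamma)$ of $\frac12$. By Lemma 7(b), $\|\varphi-1\|_2$ and $\|\psi-1\|_2$ are $O(\gamma)$.

Apply Lemma 6(c) to the three functions $W(\cdot,y')$, $W'(x',\cdot)$ and $B_{y'}^-A_{x'}^+$, and average over $x',y'$. This gives
$$\operatorname{Ex}[f_x^+(c)g_y^-(c)]\le(1+O(\xi))\langle\varphi^+,\psi^-\rangle+O(\xi).\tag{8}$$

We next show that $\varphi^+$ is close to $\frac12$. Let $h=\mathbf 1[\varphi^+<\frac12]$. By (5), (3) and Lemma 7(b),
$$\mathbb E_x\langle A_xf_x^+,h\rangle\ge\mathbb E_x\langle A_x^+,h\rangle-O(\gamma)\ge\tfrac12\mathbb Eh-O(\gamma).$$
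On the other hand, $A_x\le\mathbb E_yT/(1-\eta)$. Applying Lemma 6(c) to $W(\cdot,y')$, $1$ and $B_{y'}^-h$, and averaging over $y'$, gives
$$\mathbb E_x\langle A_xf_x^+,h\rangle\le\langle\varphi^+,h\rangle+O(\xi).$$
So $\mathbb E(\frac12-\varphi^+)_+=O(\gamma)$. Since $\varphi^+$ has mean within $O(\gamma)$ of $\frac12$, we conclude that $\|\varphi^+-\frac12\|_1=O(\gamma)$.

Using $\psi^-\le\min(\psi^-,1)+|\psi-1|$, we obtain
$$\langle\varphi^+,\psi^-\rangle\le\tfrac12\mathbb E\psi^-+\|\varphi^+-\tfrac12\|_1+\|\varphi\|_2\|\psi-1\|_2\le\tfrac14+O(\gamma).$$
By (8), the first term of $\Theta$ is at most $\frac14+O(\gamma)$. Exchanging the signs bounds the second term in the same way. Thus $\Theta\le\frac12+O(\gamma)$, which contradicts (7) for small $\gamma$. This proves (∗).

### Finding the rule in polynomial time

Start from the full box, and maintain an admissible box with $\Phi\ge1/K$. Repeat the following steps.

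1. If $\rho\ge K^2$, output $(X\times Y,C)$. Otherwise (1) holds.
2. If some degree is below $1-\eta$, delete that $x$ or $y$ and restart. This increases $\Phi$.
3. Compute the objects of Steps 0–4 by linear programming, sorting and greedy hitting sets. Assumption (2) was used for at most $1/\delta+2$ explicit sets. If one of them satisfies (∗), output it together with $C$.
4. Otherwise one of the applications of Lemma 6(b) must fail, either in Lemma 7 or, through Lemma 6(c), in Step 4. These applications involve $O(N^2)$ explicit triples of functions. By the proof of Lemma 6(b), one of their polynomially many enlarged level-set boxes has larger $\Phi$. Move to that box.

Each move shrinks the box, so there are at most $3N$ moves. Values of $\Phi$ can be compared exactly in polynomial time, because $1/\eta$ and $1/\eta'$ are integers at most $\log N$. This completes the proofs of Proposition 5, Theorem 3 and Theorem 1. ∎

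## 6. Proof of Theorem 2

Notation from Sections 3–5 is not used here. The next lemma is the construction of [AV], with parameters chosen to make the space saving large. We include the proof for these parameters.

**Lemma 8.** For every integer $r\ge1$ there is $\Lambda\ge1$ with the following property. If $D\ge2$ and $N\ge D^\Lambda$, then any $U,V\in\{0,1\}^{N\times D}$ can be stored in $O(N^2/D^r)$ words so that any entry of $UV^{\mathsf T}$ can be computed in $O(D^{1/r})$ time.

*Proof.* By padding, assume $D=4^m$.

*The identity.* Take left variables $x_1,x_2,x_3,p_{ij}$ and right variables $y_1,y_2,y_3,q_{ij}$, where $i,j\le2$. Extend the notation by
$$p_{i3}=q_{3j}=0,\qquad p_{3j}=-p_{1j}-p_{2j},\qquad q_{i3}=-q_{i1}-q_{i2}.$$
Schönhage's ten products [S] are
$$F_{ij}=(x_i+p_{ij})(y_j+q_{ij})\quad(i,j\le3),\qquad F_0=-\Big(\sum_ix_i\Big)\Big(\sum_jy_j\Big).$$
Their sum is $\sum_{i,j\le2}p_{ij}q_{ij}$.

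Let $\ell=\lambda m$ and $s=\lceil\theta m\rceil$, for an integer $\lambda$ and a constant $0<\theta<1$ chosen below. In the $\ell$th tensor power, the left and right inputs are arrays indexed by words of $\ell$ variables. Each $\omega\in(\{0\}\cup[3]^2)^\ell$ gives a product $F_\omega$ of a left linear form and a right linear form.

Let the inputs vanish except on words with exactly $m$ letters of type $p$, respectively $q$. For an $m$-set $I\subseteq[\ell]$, the words with those letters at $I$ form $3^{\ell-m}\times4^m$ matrices $U_I$ and $V_I$. For $z\in([3]^2)^{[\ell]\setminus I}$,
$$(U_IV_I^{\mathsf T})_z=\sum_{\omega\,:\ \omega=z\text{ outside }I}F_\omega.\tag{9}$$
Indeed, summing at the positions in $I$ forces letters $p$ and $q$ there. No further such letters can occur, so at every other position only the term $x_iy_j$ contributes.

*Storage.* Let $G=\lfloor\binom\ell m^{1/2}\rfloor$. Cut $U$ and $V$ into bands, each consisting of $G$ sub-bands of $3^{\ell-m}$ rows, padding with zero rows. Assign a distinct $m$-set $I$ to each $(g,g')\in[G]^2$. Let $U_I$ be sub-band $g$ of a band of $U$, and let $V_I$ be sub-band $g'$ of a band of $V$. For each band, store the values of its $10^\ell$ linear forms.

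A *pattern* is a word of length $\ell$ with $\ell-m+s$ letters from $[3]^2$, whose other positions read $0\cdots0*\cdots*$ from left to right. A star matches any letter. For each pair of bands and each pattern, store the sum of $F_\omega$ over the matching $\omega$. The number of patterns is at most
$$(m+1)\binom{\ell}{m-s}9^{\ell-m+s}\le(m+1)\Big(\frac9{\lambda-1}\Big)^s\binom\ell m9^{\ell-m}.$$
A pair of bands accounts for at least $\frac14\binom\ell m9^{\ell-m}$ entries. So for $N\ge10^\ell$ the total space is
$$O\big(N10^\ell+N^2m\,(9/(\lambda-1))^s\big).$$
All stored numbers have $O(\ell)$ bits.

*Query.* In (9), evaluate directly the terms with fewer than $s$ nonzero letters in $I$. Group the other terms by their letters in $I$ up to and including the $s$th nonzero one. Each group is a stored pattern. The time is $\operatorname{poly}(\ell)\sum_{j\le s}\binom mj9^j$.

Choose $\theta$ small enough that this is $O(D^{1/r})$. Then choose $\lambda$ so that $m(9/(\lambda-1))^s=O(D^{-r})$. Finally choose $\Lambda$ so that $10^\ell D^r\le N$. ∎

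**Lemma 9.** With $r$ and $\Lambda$ as above, let $u\ge2$ and $N\ge u^{4\Lambda}$. Then every $N\times u$ instance has a witness structure with space $O(N^2/u)$ and query time $O(u^{4/r}\log^2N)$.

*Proof.* We use Fredman's trick and Matoušek's bucketing for dominance products; see [CVX] for this combination. Colour $c'$ beats $c$ at $(x,y)$ exactly when
$$a(x,c')-a(x,c)>b(y,c)-b(y,c').$$
For each ordered pair $c\ne c'$, sort these $2N$ numbers and cut them into $u^3$ consecutive buckets of size $O(N/u^3)$. Call $(x,y)$ *exceptional* if its two numbers share a bucket for some $(c,c')$. There are $O(N^2/u)$ exceptional pairs, and we store their witnesses in a sorted table.

For any other pair, the bucket indices decide every comparison. So for fixed $c$ and $j$, the number of colours $c'\le j$ that beat $c$ is an inner product of 0/1 vectors of length $u^4$. For $c'\le j$ with $c'\ne c$, coordinate $(c',i)$ of the first vector records that the number of $x$ lies in bucket $i$. The same coordinate of the second records that the number of $y$ lies in an earlier bucket. All other coordinates are zero. Store these $u^2$ products by Lemma 8, in $O(N^2/u)$ space in total.

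A query starts at colour 1 and repeatedly finds, by binary search on $j$, the first colour that beats the current one. It visits the left-to-right maxima of the score sequence and stops at the witness.

If the colours are ordered at random, the number $\nu$ of left-to-right maxima for a fixed pair satisfies $\mathbb E2^\nu=\prod_{i\le u}(1+1/i)=u+1$. By Markov's inequality and a union bound, some order has $\nu=O(\log N)$ for all pairs. Fix such an order before building the structure. ∎

To prove Theorem 2, take $r=5R$ and $\varepsilon_R=1/(5R\Lambda)$. Apply Lemmas 4 and 9 with $t=1$, $N=n+1$ and $u=\lceil n^{R\varepsilon}\rceil$. For large $n$ we have $N\ge u^{4\Lambda}$. The space is $O(n^2/u)=O(n^{2-R\varepsilon})$, and the query time is $O(n^{4\varepsilon/5}\log^3n)=O(n^\varepsilon)$. ∎

## 7. Scope

The results are asymptotic, with large constants. They concern lists: the treatment of light values in Lemma 4 does not carry over to trees. Whether linear space permits query time $n^{1/2-\Omega(1)}$ remains open.

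## References

- [AFKLM] A. Abboud, N. Fischer, Z. Kelley, S. Lovett, R. Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. STOC 2024.
- [AV] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
- [CDLMW] T. M. Chan, S. Durocher, K. G. Larsen, J. Morrison, B. T. Wilkinson. Linear-space data structures for range mode query in arrays. STACS 2012; Theory of Computing Systems, 2014.
- [CLW] P. Cui, Y. Liu, D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717.
- [CVX] T. M. Chan, V. Vassilevska Williams, Y. Xu. Fredman's trick meets dominance product. STOC 2023.
- [KLM] Z. Kelley, S. Lovett, R. Meka. Explicit separations between randomized and deterministic number-on-forehead communication. STOC 2024.
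- [KM] Z. Kelley, R. Meka. Strong bounds for 3-progressions. FOCS 2023.
- [KMS] D. Krizanc, P. Morin, M. Smid. Range mode and range median queries on lists and trees. arXiv:cs/0307034.
- [P] H. Petersen. Improved bounds for range mode and range median queries. SOFSEM 2008.
- [R] O. Rața. Faster linear-space data structures for path frequency queries. SWAT 2026; arXiv:2604.18667.
- [S] A. Schönhage. Partial and total matrix multiplication. SIAM Journal on Computing, 1981.
- [VX] V. Vassilevska Williams, Y. Xu. Truly subcubic min-plus product for less structured matrices, with applications. SODA 2020.
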